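\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Degrees of Boolean Functions in Two Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a Boolean function which depends on $n$ variables, has degree $d$ over $\F_2$, and has degree $D$ over a field of another characteristic. Gopalan, Lovett and Shpilka proved that $n\le d4^dD$. In this paper, we determine the optimal trade-off. We show that $n\le 3.47\cdot2^dD$, which is best possible up to the constant whenever $D\ge 2d$. For every prime $p$, we also obtain the corresponding optimal bound $O_p(p^{d/(p-1)}D)$ for Boolean functions on $\F_p^n$. We give two applications. First, the Nisan--Szegedy bound $\log_2n-O(\log\log n)$ holds for the degree modulo every even integer that is not a power of $2$. For odd moduli that are not prime powers we obtain $\log_3n-O(\log\log n)$, which improves the known bound but is not shown to be optimal. Second, for every odd prime $q$, the least $\F_2$-degree of a function in $\mathsf{AC}^0[q]$ which depends on all $n$ variables is $\log_2n-O(\log\log n)$. The conjecture that the degree modulo $6$ is polynomially related to the real degree remains open.
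\end{abstract}

\section{Introduction}

The study of how many variables a Boolean function of low degree can have goes back to Nisan and Szegedy \cite{NS}. They proved that a function $f:\{0,1\}^n\to\{0,1\}$ which depends on all its variables has real degree at least $\log_2n-O(\log\log n)$. Chiarelli, Hatami and Saks \cite{CHS} removed the second-order term by showing that real degree $d$ allows only $O(2^d)$ relevant variables, and Wellens \cite{Wellens} improved the constant. The address function shows that the order $2^d$ is correct. Valyuzhenich \cite{Val} recently studied the same question on Hamming graphs.

No such theorem holds over a single finite field, since the parity function has degree one over $\F_2$. However, parity has full degree in every other characteristic, and it is even hard to approximate there. This fact underlies the circuit lower bounds of Razborov \cite{Razborov} and Smolensky \cite{Smolensky}. Gopalan, Lovett and Shpilka \cite{GLS} showed that the same phenomenon occurs for all functions of low degree. More precisely, let $\deg_m(f)$ denote the degree of the multilinear polynomial of $f$ modulo $m$. If $p\ne q$ are primes and $f$ depends on $n$ variables, then
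\begin{equation}\label{eq:GLS}
\deg_q(f)\ \ge\ \frac{n}{\lceil\log_2p\rceil\,\deg_p(f)\,p^{2\deg_p(f)}}.
\end{equation}
They also proved a version for approximating polynomials, and deduced that no function with $\deg_p(f)=o(\log n)$ which depends on all variables lies in $\mathsf{AC}^0[q]$.

Inequality \eqref{eq:GLS} is closely tied to polynomials with a composite modulus, whose systematic study was begun by Barrington, Beigel and Rudich \cite{BBR}. If $m$ is not a prime power and $p$ is its least prime factor, then \eqref{eq:GLS} gives $\deg_m(f)\ge(\frac12-o(1))\log_pn$. It is conjectured that $\deg_m(f)$ is in fact polynomially related to the real degree; see \cite{LiSun} and \cite[Conjecture 1]{SSW}. The conjecture holds for symmetric functions \cite{LLTY,LiSun,SSW}. For general functions, \eqref{eq:GLS} is, to our knowledge, still the best published bound. Two recent results combine the $\F_2$-degree with other measures. Kothari, Kovacs-Deak, Wang and Yang \cite[Corollary 5]{KKWY} bound the real degree in terms of the $\F_2$-degree and the sign degree, and Zhang \cite{Zhang} bounds the parity decision tree depth in terms of the $\F_2$-degree and the spectral norm. These results do not concern the number of relevant variables.

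Inequality \eqref{eq:GLS} gives no information once $\deg_p(f)$ exceeds $\frac12\log_pn$, whereas the address function only shows that no information is available beyond $\log_2n$. This leaves open the true trade-off between the two degrees, and with it the least possible degree modulo a composite. We solve this problem when one of the two characteristics is $2$. On the domain $\F_p^n$, we solve it for every $p$.

In Section~\ref{sec:prelim}, we recall the facts that we need about power sums and degrees. Section~\ref{sec:tradeoff} shows how to extract a long linear form from few translates of a polynomial. For $p=2$, this yields
\[
n\ \le\ 3.47\cdot 2^{\deg_2(f)}\deg_q(f),
\]
and we show that this bound and its analogue on $\F_p^n$ have the right order.

In Section~\ref{sec:composite}, we prove that the least degree modulo $m$ of a function which depends on $n$ variables is $\log_2n-O(\log\log n)$ when $m$ is even and not a power of $2$. For odd $m$ our result falls short of this. We replace the factor $p^{2\deg_p(f)}$ in \eqref{eq:GLS} by $3^{\deg_p(f)}$, which gives a bound independent of $m$ but leaves a gap of a factor $\log_23$. Section~\ref{sec:approx} treats sign degree and approximation, and finds the threshold for $\mathsf{AC}^0[q]$.

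Finally, Section~\ref{sec:conclusions} explains how the argument differs from earlier ones and states what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ is a prime and $[n]=\{1,\ldots,n\}$. For tuples $\alpha,\delta$ of non-negative integers, we write $|\alpha|=\sum_i\alpha_i$, $x^\alpha=\prod_ix_i^{\alpha_i}$ and $\binom{\alpha}{\delta}=\prod_i\binom{\alpha_i}{\delta_i}$. We use the convention $0^0=1$. A variable is \emph{relevant} for a function if the function depends on it. The Boolean cube $\{0,1\}^n$ is identified with $\F_2^n$.

\subsection{Reduced polynomials and power sums}

Every function $P:\F_p^n\to\F_p$ is represented by a unique \emph{reduced} polynomial, that is, one of degree at most $p-1$ in each variable. We write $\deg_p(P)$ for its total degree. A variable is relevant exactly when it occurs in this polynomial. The following notion comes from \cite{CHS}.

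\begin{definition}
For a relevant variable $x_i$, let $d_i(P)$ be the largest degree of a monomial of $P$ which contains $x_i$. For $j\ge1$, put $V_j(P)=\{i:d_i(P)=j\}$.
\end{definition}

For $h\in\F_p^n$, the Hasse derivatives $H_{h,u}$ are defined by $P(x+yh)=\sum_{u\ge0}y^uH_{h,u}P(x)$, where $y$ is an indeterminate. Explicitly,
\begin{equation}\label{eq:hasse}
H_{h,u}\,x^\alpha=\sum_{\delta\le\alpha,\ |\delta|=u}\binom{\alpha}{\delta}h^\delta x^{\alpha-\delta}.
\end{equation}
Thus $H_{h,u}$ preserves reduced polynomials, introduces no new variable, and commutes with $\partial/\partial x_i$. It sends a form of degree $e$ to a form of degree $e-u$ or to zero.

For $1\le s\le p-1$, we define
\[
\Delta_{h,s}P(x)=-\sum_{y\in\F_p}y^{p-1-s}P(x+yh).
\]
Operators of this kind are standard in low-degree testing \cite{JPRZ,KR}. The sum $\sum_{y\in\F_p}y^u$ equals $-1$ if $u$ is a positive multiple of $p-1$, and equals $0$ otherwise. Hence
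\begin{equation}\label{eq:delta}
\Delta_{h,s}P=H_{h,s}P+H_{h,s+(p-1)}P+H_{h,s+2(p-1)}P+\cdots.
\end{equation}

\subsection{Degree over another field}

Let $K$ be a field and let $\Omega$ be a finite set. For $f:\Omega^n\to\{0,1\}$, let $\deg_K(f)$ be the least $D$ such that $f$ is a sum of $K$-valued functions, each depending on at most $D$ coordinates. If $\Omega=\{0,1\}$, this is the degree of the multilinear polynomial of $f$ over $K$. It does not increase when we fix variables, permute the alphabet in a coordinate, or shrink the alphabet.

The next lemma is the usual root of unity argument; compare \cite{Smolensky,GLS}.

\begin{lemma}\label{lem:character}
Let $K$ be a field of characteristic different from $p$, and let $f_1,\ldots,f_M:\{0,1\}^N\to\{0,1\}$ satisfy $\deg_K(f_a)\le D$. Suppose that $c_1,\ldots,c_M\in\F_p$ and that
\[
\sum_{a=1}^Mc_af_a(z)=\lambda_0+\sum_{i=1}^N\lambda_iz_i\quad\text{in }\F_p,\qquad\text{for all }z\in\{0,1\}^N.
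\]
Then at most $MD$ of $\lambda_1,\ldots,\lambda_N$ are nonzero.
\end{lemma}

\begin{proof}
Let $\omega$ be a primitive $p$-th root of unity in an extension of $K$. Raising $\omega$ to both sides gives
\[
\prod_{a=1}^M\bigl(1+(\omega^{c_a}-1)f_a(z)\bigr)=\omega^{\lambda_0}\prod_{i=1}^N\bigl(1+(\omega^{\lambda_i}-1)z_i\bigr).
\]
The left side has degree at most $MD$. The right side is multilinear, and its degree is the number of $i\in[N]$ with $\lambda_i\ne0$.
\end{proof}

\subsection{Approximation of parity}

Section~\ref{sec:approx} uses two standard facts, whose proofs are recalled in Appendix~\ref{app:parity}. The second is due to Smolensky \cite{Smolensky}.

\begin{lemma}\label{lem:parity}
Let $M,t\ge1$.
\begin{enumerate}
\item There is a polynomial $E\in\mathbb{Z}[w_1,\ldots,w_M]$ of degree at most $4\sqrt M$ such that $E(w)=(-1)^{|w|}$ for at least a $15/16$ fraction of $w\in\{0,1\}^M$.
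\item Let $K$ be a field of characteristic different from $2$. If $G\in K[z_1,\ldots,z_t]$ has degree at most $L$, and $G(z)=(-1)^{|z|}$ for at least a $7/8$ fraction of $z\in\{0,1\}^t$, then $\sqrt t\le\frac43(L+2)$.
\end{enumerate}
\end{lemma}

\section{The trade-off between two degrees}\label{sec:tradeoff}

We first show that a random derivative of a form of high degree is very unlikely to vanish. Estimates of this type are central to the optimal testing of Reed--Muller codes \cite{BKSSZ,HSS}. We give a direct proof of the version that we need. Put
\[
b(e)=\max\left\{1,\left\lfloor\frac{e}{2p-3}\right\rfloor\right\},\qquad
\gamma_p=\prod_{e\ge1}\left(1-\left(1-\frac1p\right)^{b(e)}\right).
\]
The product converges, so $\gamma_p>0$. In particular, $\gamma_2=\prod_{e\ge1}(1-2^{-e})>0.2887$.

\begin{lemma}\label{lem:nonvanishing}
Let $1\le s\le p-1$, and let $R$ be a nonzero reduced form of degree $e\ge s$ over $\F_p$. For uniformly random $h\in\F_p^n$, we have
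\[
\Pr[H_{h,s}R=0]\le\left(1-\frac1p\right)^{b(e)}.
\]
\end{lemma}

\begin{proof}
Write $R=\sum_\alpha R_\alpha x^\alpha$, and let $\alpha$ be the lexicographically largest exponent with $R_\alpha\ne0$. Scan the indices from $1$ to $n$, and close an interval each time the sum of the $\alpha_i$ in the current interval reaches $s$. This produces disjoint intervals $J_1<\cdots<J_b$, with $b\ge1$. The sum of the $\alpha_i$ over each of them lies between $s$ and $(s-1)+(p-1)\le2p-3$. The sum over the remaining indices is at most $s-1<2p-3$. Hence $e<(b+1)(2p-3)$, and so $b\ge b(e)$.

Let $J$ be one of these intervals. Choose $\beta\le\alpha$ supported on $J$ with $|\beta|=s$. By \eqref{eq:hasse}, the coefficient of $x^{\alpha-\beta}$ in $H_{h,s}R$ is
\[
C_J(h)=\sum_{|\delta|=s}R_{\alpha-\beta+\delta}\binom{\alpha-\beta+\delta}{\delta}h^\delta.
\]
If $R_{\alpha-\beta+\delta}\ne0$, then $\delta$ is lexicographically at most $\beta$, and therefore $\delta_i=0$ for all $i<\min J$. Thus $C_J$ involves only the coordinates $h_i$ with $i\ge\min J$. The coefficient of $h^\beta$ in $C_J$ is $R_\alpha\binom{\alpha}{\beta}$, which is nonzero because every $\alpha_i$ is less than $p$.

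Now fix the coordinates $h_i$ with $i>\max J$ arbitrarily. Since $C_J$ is homogeneous of degree $|\beta|$, this does not change the coefficient of $h^\beta$. We obtain a nonzero polynomial of degree $s$ in $(h_i)_{i\in J}$. By the Schwartz--Zippel lemma, it vanishes with probability at most $s/p\le1-1/p$.

Revealing the coordinates of $h$ from last to first, we see that $C_{J_b},\ldots,C_{J_1}$ all vanish with probability at most $(1-1/p)^b$. They must all vanish if $H_{h,s}R=0$.
\end{proof}

\begin{theorem}\label{thm:extraction}
Let $P:\F_p^n\to\F_p$, let $j\ge1$, and put $V=V_j(P)$ and $M=p^{\lceil(j-1)/(p-1)\rceil}$. Then there exist $u_1,\ldots,u_M\in\F_p^n$ and $c_1,\ldots,c_M\in\F_p$ such that
\begin{equation}\label{eq:extraction}
\sum_{a=1}^Mc_aP(x+u_a)=\sum_{i\in V}\lambda_ix_i+B(x),
\end{equation}
where $B$ does not depend on the variables in $V$, and at least $\gamma_p|V|$ of the coefficients $\lambda_i\in\F_p$ are nonzero. If $p=2$, then $M=2^{j-1}$ and every $c_a$ equals $1$.
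\end{theorem}

\begin{remark}
The proof differentiates $j-1$ times, even when $P$ has degree much larger than $j$. The terms of higher degree survive, but they contain no variable from $V$ and so do no harm. Lemma~\ref{lem:nonvanishing} shows that the chances of losing a given variable at the successive steps have a bounded sum.
\end{remark}

\begin{proof}
Let $k=\lceil(j-1)/(p-1)\rceil$, and write $j-1=s_1+\cdots+s_k$ with $1\le s_l\le p-1$. Choose $h_1,\ldots,h_k\in\F_p^n$ independently and uniformly, and put
\[
\Delta=\Delta_{h_k,s_k}\cdots\Delta_{h_1,s_1},\qquad H=H_{h_k,s_k}\cdots H_{h_1,s_1}.
\]
If $k=0$, both operators are the identity. By definition, $\Delta P$ is a linear combination of the $p^k$ translates $P(x+\sum_ly_lh_l)$ with $y\in\F_p^k$. For $p=2$, all coefficients of this combination are $1$.

Write $P=P'+P''$, where $P'$ is the sum of the terms of $P$ which contain a variable from $V$. Then $\deg P'\le j$, by the definition of $V$. The polynomial $P''$ contains no variable from $V$, and neither does $\Delta P''$. Let $T$ be the homogeneous part of $P'$ of degree $j$. By \eqref{eq:delta}, the polynomial $\Delta P'$ has degree at most one, and its linear part is $HT$. Therefore $\Delta P$ has the form \eqref{eq:extraction}, with
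\[
\lambda_i=\frac{\partial}{\partial x_i}HT=H\frac{\partial T}{\partial x_i}\qquad(i\in V).
\]

Fix $i\in V$. The variable $x_i$ occurs in $T$, and all exponents in $T$ are less than $p$. Hence $R_0=\partial T/\partial x_i$ is a nonzero reduced form of degree $j-1$. Put $R_l=H_{h_l,s_l}R_{l-1}$, so that $R_k=\lambda_i$. If $R_{l-1}\ne0$, then it is a reduced form of degree $e_l=s_l+\cdots+s_k\ge s_l$, and it is independent of $h_l$. The numbers $e_1,\ldots,e_k$ are distinct positive integers. Lemma~\ref{lem:nonvanishing} now gives
\[
\Pr[\lambda_i\ne0]\ge\prod_{l=1}^k\left(1-\left(1-\frac1p\right)^{b(e_l)}\right)\ge\gamma_p.
\]
So the expected number of nonzero $\lambda_i$ is at least $\gamma_p|V|$, and some choice of $h_1,\ldots,h_k$ attains this number.
\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be a field of characteristic different from $p$. Suppose that $f:\F_p^n\to\{0,1\}$ depends on all $n\ge1$ variables, that $\deg_p(f)\le d$, and that $\deg_K(f)\le D$. Then
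\[
n\le\gamma_p^{-1}\bigl(p^{\kappa+1}-p+1\bigr)D,\qquad\text{where }\kappa=\left\lceil\frac{d-1}{p-1}\right\rceil.
\]
\end{theorem}

\begin{proof}
Fix $j\in[d]$ and apply Theorem~\ref{thm:extraction} to $P=f$. In \eqref{eq:extraction}, set the variables outside $V_j(f)$ to $0$, and let those in $V_j(f)$ range over $\{0,1\}$. Then $B$ becomes a constant, and each translate becomes a Boolean function of degree at most $D$ over $K$. Lemma~\ref{lem:character} yields
\[
\gamma_p|V_j(f)|\le p^{\lceil(j-1)/(p-1)\rceil}D.
\]
The sets $V_1(f),\ldots,V_d(f)$ partition $[n]$. The exponent $\lceil(j-1)/(p-1)\rceil$ is $0$ for $j=1$, and it takes each value in $[\kappa]$ at most $p-1$ times. Summing over $j$, we obtain
\[
\gamma_pn\le\bigl(1+(p-1)(p+\cdots+p^\kappa)\bigr)D=(p^{\kappa+1}-p+1)D.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:binary}
If $f:\{0,1\}^n\to\{0,1\}$ depends on all $n$ variables and $K$ has characteristic different from $2$, then
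\[
n\le3.47\cdot2^{\deg_2(f)}\deg_K(f).
\]
\end{corollary}

\begin{proof}
For $p=2$ we have $p^{\kappa+1}-p+1=2^d-1$, and $\gamma_2^{-1}<3.47$.
\end{proof}

We next show that these bounds have the right order. For $k\ge0$ and $r\ge1$, take address variables $y\in\F_p^k$, and take variables $z_{a,1},\ldots,z_{a,r}$ for each $a\in\F_p^k$. Define the Boolean function
\[
A_{k,r}(y,z)=\sum_{a\in\F_p^k}\ \prod_{l=1}^k\bigl(1-(y_l-a_l)^{p-1}\bigr)\cdot(z_{a,1}+\cdots+z_{a,r})^{p-1}.
\]
It equals $1$ exactly when the block selected by $y$ has a nonzero sum.

\begin{proposition}\label{prop:sharp}
Let $d\ge p-1$ and $D\ge2d$. Let $N(d,D)$ be the largest $n$ for which a function as in Theorem~\ref{thm:main} exists. Then
\[
\frac{1}{2p^2}\,p^{d/(p-1)}D\ \le\ N(d,D)\ \le\ \frac{p^2}{\gamma_p}\,p^{d/(p-1)}D.
\]
For $p=2$, we have $2^{d-2}D\le N(d,D)\le3.47\cdot2^dD$.
\end{proposition}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:main} and Corollary~\ref{cor:binary}, since $\kappa\le d/(p-1)+1$.

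The function $A_{k,r}$ depends on all its $k+p^kr$ variables. Its degree over $\F_p$ is at most $(k+1)(p-1)$. It is a sum of $p^k$ Boolean functions with disjoint supports, each depending on $k+r$ coordinates, so its degree over $K$ is at most $k+r$. Take $k=\lfloor d/(p-1)\rfloor-1$ and $r=D-k$. Then $k\ge d/(p-1)-2$ and $r\ge D/2$, and $k=d-1$ when $p=2$. This gives both lower bounds.
\end{proof}

\section{Application to composite moduli}\label{sec:composite}

From now on, all functions are defined on the Boolean cube. The multilinear polynomial of a Boolean function has integer coefficients, and $\deg_m(f)$ is the degree of its reduction modulo $m$. In particular, $\deg_p(f)\le\deg_m(f)$ for every prime $p$ dividing $m$. Let $\mu_m(n)$ be the least value of $\deg_m(f)$ over all functions $f$ which depend on $n$ variables.

\subsection{Even moduli}

\begin{theorem}\label{thm:even}
Let $m$ be even and not a power of $2$. For all $n\ge2$, we have
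\[
\log_2n-\log_2\log_2n-2\ \le\ \mu_m(n)\ \le\ \lceil\log_2(n+1)\rceil.
\]
\end{theorem}

\begin{proof}
Let $f$ depend on $n$ variables and put $d=\deg_m(f)$. Applying Corollary~\ref{cor:binary} with $K=\F_q$, where $q$ is an odd prime factor of $m$, gives $n\le4d2^d$. If $d\le\log_2n$, then $2^d\ge n/(4\log_2n)$, which is the lower bound. If $d>\log_2n$, the lower bound is trivial.

For the upper bound, take a binary decision tree of depth $\lceil\log_2(n+1)\rceil$ with $n$ internal nodes, and query a different variable at each of them. Label the leaves so that any two sibling leaves receive different values. At every internal node, the two subtrees compute different functions, so every variable is relevant. The degree is at most the depth.
\end{proof}

\subsection{Odd moduli}

For an odd prime $p$, the cube is not closed under translation in $\F_p^n$, so Theorem~\ref{thm:extraction} is not available. We differentiate along disjoint groups of variables instead. In this subsection, monomials and the numbers $d_i(f)$ refer to the multilinear polynomial of $f$ over $\F_p$.

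\begin{lemma}\label{lem:matching}
Let $p$ be odd, and let $K$ have characteristic different from $p$. Suppose that $\deg_p(f)=j\ge1$ and $\deg_K(f)\le D$. If $f$ has $t$ monomials of degree $j$ on pairwise disjoint sets of variables, then $t\le3^{j-1}D$.
\end{lemma}

\begin{proof}
Write these monomials as $z_ix_{i,1}\cdots x_{i,j-1}$ for $i\in[t]$, and set all other variables to $0$. Let $G_l=\{x_{i,l}:i\in[t]\}$. For each variable $v$ in $G_1\cup\cdots\cup G_{j-1}$, choose $\sigma_v\in\{0,1,-1\}$ independently and uniformly. If $v\in G_l$, replace $v$ by $0$, $y_l$ or $1-y_l$ according as $\sigma_v$ is $0$, $1$ or $-1$.

For every $y\in\{0,1\}^{j-1}$, this gives a restriction $f_y(z)$ of $f$. Consider
\[
Q(z)=\sum_{y\in\{0,1\}^{j-1}}(-1)^{j-1-|y|}f_y(z)\quad\text{in }\F_p.
\]
A monomial of $f$ contributes to $Q$ only if it meets every $G_l$. Such a monomial contains at most one of the $z_i$. If it contains one, then it has exactly one variable in each $G_l$. Hence $Q$ is affine, and the coefficient of $z_i$ is
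\[
\lambda_i=\sum_{v_1\in G_1,\ldots,v_{j-1}\in G_{j-1}}c(z_iv_1\cdots v_{j-1})\,\sigma_{v_1}\cdots\sigma_{v_{j-1}},
\]
where $c(\cdot)$ denotes the coefficient of a monomial in $f$.

As a form in the $\sigma_v$, this is nonzero, because $c(z_ix_{i,1}\cdots x_{i,j-1})\ne0$. It is linear in each of the $j-1$ groups. The values $0,1,-1$ are distinct in $\F_p$, so a nonzero linear form vanishes with probability at most $1/3$. Substituting one group at a time gives $\Pr[\lambda_i\ne0]\ge(2/3)^{j-1}$. Thus some choice of the $\sigma_v$ makes at least $(2/3)^{j-1}t$ of the $\lambda_i$ nonzero. By Lemma~\ref{lem:character}, this number is at most $2^{j-1}D$.
\end{proof}

We combine Lemma~\ref{lem:matching} with the weight function of Chiarelli, Hatami and Saks \cite{CHS}.

\begin{theorem}\label{thm:odd}
Let $p$ be odd, and let $K$ have characteristic different from $p$. Suppose that $f:\{0,1\}^n\to\{0,1\}$ depends on all $n$ variables, that $\deg_p(f)\le d$, and that $\deg_K(f)\le D$. Then $n\le d3^dD$. Consequently, for every $m>1$ which is not a prime power and all $n\ge3$,
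\[
\mu_m(n)\ge\log_3n-2\log_3\log_3n.
\]
\end{theorem}

\begin{proof}
Put $w_i(f)=2^{-d_i(f)}$ if $x_i$ is relevant, and $w_i(f)=0$ otherwise. Let $W(f)=\sum_iw_i(f)$. We first check that, for $v\ne i$,
\begin{equation}\label{eq:weight}
w_i(f)\le\tfrac12\bigl(w_i(f|_{x_v=0})+w_i(f|_{x_v=1})\bigr).
\end{equation}
We may assume that $x_i$ is relevant. Let $P$ be the coefficient of $x_i$ in $f$, so that $d_i(f)=1+\deg P$. Write $P=(1-x_v)P_0+x_vP_1$, where $P_0$ and $P_1$ do not involve $x_v$. If $P_0$ and $P_1$ are both nonzero, then each has degree at most $\deg P$. If one of them is zero, then the other has degree $\deg P-1$. In both cases \eqref{eq:weight} follows.

Let $j=\deg_p(f)\ge1$. Take a maximal family of pairwise disjoint monomials of degree $j$, and let $U$ be the set of their variables. By Lemma~\ref{lem:matching}, we have $|U|\le j3^{j-1}D$. Every variable in $U$ has weight $2^{-j}$. By maximality, every assignment to $U$ gives a function of degree at most $j-1$ over $\F_p$. Repeated use of \eqref{eq:weight} shows that
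\[
W(f)\le j3^{j-1}2^{-j}D+\max_gW(g),
\]
where $g$ ranges over these restrictions. Each of them has $\deg_K(g)\le D$, and constant functions have weight zero. By induction on the degree,
\[
W(f)\le D\sum_{j=1}^dj3^{j-1}2^{-j}\le dD\left(\frac32\right)^d.
\]
Since $W(f)\ge n2^{-d}$, we obtain $n\le d3^dD$.

Finally, if $m$ is not a prime power, then it has an odd prime factor $p$ and another prime factor $q$. Taking $K=\F_q$ gives $n\le d^23^d$ for $d=\deg_m(f)$. The last assertion follows as in the proof of Theorem~\ref{thm:even}.
\end{proof}

\section{Application to approximation and circuits}\label{sec:approx}

For $p=2$, identity \eqref{eq:extraction} computes a long parity as the exclusive or of translates of $f$. Therefore lower bounds for parity transfer to $f$.

\subsection{Sign degree and approximation}

The \emph{sign degree} $\deg_\pm(f)$ is the least degree of a real polynomial which has the strict sign of $(-1)^{f(x)}$ at every point of the cube. The parity of $t$ variables has sign degree $t$ \cite{MP}.

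\begin{corollary}\label{cor:sign}
If $f$ depends on $n$ variables, then $n\le3.47\cdot2^{\deg_2(f)}\deg_\pm(f)$.
\end{corollary}

\begin{proof}
Let $g$ be a polynomial of degree $\deg_\pm(f)$ which has the sign of $(-1)^f$. Apply Theorem~\ref{thm:extraction} with $p=2$, and fix the variables outside $V_j(f)$. The product of the $2^{j-1}$ corresponding translates of $g$ has the sign of a parity, or of its negation, on at least $\gamma_2|V_j(f)|$ variables. Hence $\gamma_2|V_j(f)|\le2^{j-1}\deg_\pm(f)$. Summing over $j$ gives the result.
\end{proof}

The sign degree is at most twice the bounded-error quantum query complexity \cite{BBCMW}. So a polynomial of degree $d$ over $\F_2$ with $n$ relevant variables requires $\Omega(n/2^d)$ quantum queries. The function $A_{d-1,r}$ with $r\ge d$ shows that this order is attained.

\begin{theorem}\label{thm:approx}
Let $K$ have characteristic different from $2$, and let $D\ge1$. Suppose that $f$ depends on all $n$ variables and $\deg_2(f)\le d$. If a polynomial $g\in K[x_1,\ldots,x_n]$ of degree at most $D$ agrees with $f$ outside a fraction $2^{-d-3}$ of the cube, then
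\[
n\le222\cdot2^dD^2.
\]
\end{theorem}

\begin{remark}
Multiplying the $M$ translates of $g$ would cost a factor $M$ in the degree and lead to $4^d$ in place of $2^d$. We only approximate their exclusive or, which costs a factor $O(\sqrt M)$. This is a simple case of the probabilistic polynomials for symmetric functions in \cite{AW}.
\end{remark}

\begin{proof}
Fix $j\in[d]$ with $V=V_j(f)\ne\varnothing$. Take $M=2^{j-1}$, the vectors $u_a$ and the coefficients $\lambda_i$ from Theorem~\ref{thm:extraction}. Let $t\ge\gamma_2|V|$ be the number of nonzero $\lambda_i$.

For $\rho\in\{0,1\}^M$, define $g_a(x)=g(x+u_a)$ if $\rho_a=0$, and $g_a(x)=1-g(x+u_a)$ if $\rho_a=1$. Here translation by $u_a$ replaces certain variables $x_i$ by $1-x_i$. With $E$ as in Lemma~\ref{lem:parity}, put
\[
G_\rho(x)=(-1)^{|\rho|}E\bigl(g_1(x),\ldots,g_M(x)\bigr).
\]
This polynomial has degree at most $4\sqrt MD$.

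Choose $x$ and $\rho$ independently and uniformly. The probability that $g$ and $f$ differ at some point $x+u_a$ is at most $M2^{-d-3}\le1/16$. The vector $w$ with $w_a=f(x+u_a)\oplus\rho_a$ is uniformly distributed, so $E(w)\ne(-1)^{|w|}$ with probability at most $1/16$. Thus, with probability at least $7/8$,
\[
G_\rho(x)=(-1)^{\sum_af(x+u_a)}=(-1)^{\sum_{i\in V}\lambda_ix_i+B(x)}.
\]
By averaging, we can fix $\rho$ and all variables except the $t$ variables with $\lambda_i\ne0$ so that this probability is still at least $7/8$. Then $B$ is constant, and Lemma~\ref{lem:parity} applies to $G_\rho$ or to $-G_\rho$. It gives
\[
\sqrt t\le\tfrac43\bigl(4\sqrt MD+2\bigr)\le8\sqrt MD.
\]
Hence $\gamma_2|V_j(f)|\le64\cdot2^{j-1}D^2$. Summing over $j$ completes the proof, since $64/\gamma_2<222$.
\end{proof}

\begin{remark}
The admissible error in Theorem~\ref{thm:approx} is optimal up to a factor $8$. Indeed, the function $y_1\cdots y_{d-1}(z_1\oplus\cdots\oplus z_r)$ differs from zero on a fraction $2^{-d}$ of the cube, for every $r$.
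\end{remark}

\subsection{The threshold for $\mathsf{AC}^0[q]$}

Let $q$ be a prime. We consider circuits with negations and with AND, OR and $\mathrm{MOD}_q$ gates of unbounded fan-in. The class $\mathsf{AC}^0[q]$ consists of the sequences of functions which have such circuits of polynomial size and constant depth.

\begin{theorem}[Razborov--Smolensky, \cite{Razborov,Smolensky}]\label{thm:RS}
There is a constant $C_q$ with the following property. For every circuit of size $S$ and depth $h$, and every $0<\varepsilon\le1/2$, some polynomial over $\F_q$ of degree at most $(C_q\log_2(S/\varepsilon))^h$ agrees with the circuit outside a fraction $\varepsilon$ of the cube.
\end{theorem}

\begin{corollary}\label{cor:circuits}
Let $q$ be an odd prime, and let $d(n)$ be a sequence of positive integers. The following are equivalent.
\begin{enumerate}
\item There is a sequence $(f_n)$ in $\mathsf{AC}^0[q]$ such that $f_n$ depends on all its $n$ variables and $\deg_2(f_n)\le d(n)$.
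\item We have $d(n)\ge\log_2n-O(\log\log n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $f_n$ has a circuit of size $S$ and depth $h$, and write $d=d(n)$. Theorems~\ref{thm:approx} and \ref{thm:RS} give
\[
n\le222\cdot2^d\bigl(C_q(\log_2S+d+3)\bigr)^{2h}.
\]
If $S$ is polynomial in $n$, $h$ is constant and $d\le\log_2n$, then $n\le2^d(\log n)^{O(1)}$. Hence the first statement implies the second.

Conversely, for $n\ge2$ put $k=\min\{d(n),\lfloor\log_2n\rfloor\}-1$. Use $k$ variables as an address. Since $n-k\ge2^k$, the other variables can be divided into $2^k$ nonempty blocks of size at most $\lceil n/2^k\rceil=(\log n)^{O(1)}$. Let $f_n$ be the parity of the block selected by the address. Then $f_n$ depends on all variables, and $\deg_2(f_n)\le k+1\le d(n)$. The parity of $(\log n)^{O(1)}$ bits is computed by a tree of constant depth whose nodes are parities of $O(\log n)$ bits. Each node has a depth-two circuit of polynomial size. Therefore $(f_n)$ lies in $\mathsf{AC}^0$.
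\end{proof}

\section{Conclusions}\label{sec:conclusions}

The idea of reducing a polynomial to a linear form by differentiation is due to Gopalan, Lovett and Shpilka \cite{GLS}, and the degree of a single variable was used by Chiarelli, Hatami and Saks \cite{CHS}. Two observations make the resulting bound optimal. First, the variables of degree $j$ can be handled by a derivative of order $j-1$, whatever the degree of the whole polynomial, so the costs of the different levels form a geometric series. Second, each such variable survives a random derivative with a probability bounded below independently of $j$. The only exponential loss is the number of translates, and the functions $A_{k,r}$ show that this loss is necessary.

Two problems remain open. For odd $m$ which is not a prime power, we have only placed $\mu_m(n)$ between $(1-o(1))\log_3n$ and $\lceil\log_2(n+1)\rceil$. The upper bound would be asymptotically correct if the factor $3^{j-1}$ in Lemma~\ref{lem:matching} could be replaced by $2^{j+o(j)}$.

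The conjecture of \cite{LiSun,SSW} also remains open. With $d=\deg_m(f)$ and $m$ not a prime power, our results bound the real degree by $3.47\,d2^d$ for even $m$, and by $d^23^d$ for odd $m$. A polynomial bound cannot come from counting relevant variables, because the address function has exponentially many.

\begin{appendices}
\section{Proof of Lemma \ref{lem:parity}}\label{app:parity}

\begin{proof}[Proof of the first assertion]
The integers $u$ with $|u-M/2|<2\sqrt M$ form an interval with at most $\lceil4\sqrt M\rceil$ elements. By Newton interpolation, some integer combination of the binomial coefficients $\binom ui$ with $i\le4\sqrt M$ equals $(-1)^u$ on this interval. For $w\in\{0,1\}^M$, the number $\binom{|w|}{i}$ is the $i$-th elementary symmetric polynomial in $w$. This defines $E$. By Chebyshev's inequality, $|w|$ lies outside the interval with probability at most $1/16$.
\end{proof}

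\begin{proof}[Proof of the second assertion]
Let $X$ be the set on which $G(z)=(-1)^{|z|}$, and put $\chi_I(z)=\prod_{i\in I}(1-2z_i)$ for $I\subseteq[t]$. Since the characteristic is not $2$, the $\chi_I$ span all $K$-valued functions on the cube. On $X$ we have $\chi_I=G\chi_{[t]\setminus I}$. If $|I|>(t+L)/2$, the right side has degree less than $(t+L)/2$. So every function on $X$ is a multilinear polynomial of degree at most $(t+L)/2$. Comparing dimensions and using $\binom{t}{\lfloor t/2\rfloor}\le2^t/\sqrt t$, we get
\[
\frac78\cdot2^t\le|X|\le\sum_{i\le(t+L)/2}\binom ti\le2^t\left(\frac12+\frac{L/2+1}{\sqrt t}\right).
\]
This rearranges to $\sqrt t\le\frac43(L+2)$.
\end{proof}
\end{appendices}

\end{document}
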